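\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand\sh{{\tt sh}}
\newcommand\kk{{\sf k}}
\newcommand\OO{{\mathcal O}}
\newcommand\VV{{\mathcal V}}
\newcommand\QQ{{\mathcal Q}}
\newcommand\FF{{\mathcal F}}

\begin{document}
\pagestyle{plain}
\title{Equivariant $K$-theory of Grassmannians and eigenvalues of Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the nonzero Schubert structure coefficients of the $K$-theory and the equivariant $K$-theory of Grassmannians. The criterion is a pair of coupled eigenvalue problems for sums of Hermitian matrices. It is a $K$-theoretic counterpart of the theorems of [Klyachko '98] and [Knutson-Tao '99] for cohomology, and of [Anderson-Richmond-Yong '13] for equivariant cohomology. We deduce explicit Horn inequalities for shapes with distinct parts, and a saturation theorem up to an additive constant for all shapes. One step of the proof is root-system uniform: on any minuscule variety, the shapes occurring in a $K$-theoretic product form an order-convex set.
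\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
This paper answers the question of which Schubert classes occur in a product in the (equivariant) $K$-theory of a Grassmannian.

In cohomology, the answer is due to A.~Klyachko \cite{Kl} and A.~Knutson-T.~Tao \cite{KT}. The Littlewood-Richardson coefficient $c_{\lambda,\mu}^{\nu}$ is nonzero exactly when $\lambda,\mu,\nu$ are the spectra of Hermitian matrices $A,B,A+B$. For equivariant cohomology, D.~Anderson-E.~Richmond-A.~Yong \cite{ARY} used the edge labeled tableaux of H.~Thomas-A.~Yong \cite{TY} to show that nonvanishing is governed by the problem $C\leq A+B$ of S.~Friedland \cite{Fr} and W.~Fulton \cite{Fu}.

Combinatorial rules are also known in $K$-theory. The first is due to A.~Buch \cite{Bu}, and the equivariant rule conjectured in \cite[Section~4]{TY} was proved by O.~Pechenik-A.~Yong \cite{PY}. However, to our knowledge these rules have not led to an eigenvalue criterion; see \cite{RYY} for a survey of the nonvanishing problem. There is a basic obstacle, already observed in \cite{Bu}: a nonzero coefficient can become zero when the three shapes are doubled. Thus the shapes cannot themselves be the spectra. We will instead recover each shape from \emph{two} spectra, one for its rows and one for its columns.

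\subsection{$K$-theory of Grassmannians}
Let $X=Gr(k,{\mathbb C}^n)$, $l=n-k$, and $\Lambda=k\times l$. Write $(i,j)$ for the box of $\Lambda$ in row $i$ and column $j$. A Young diagram $\lambda\subseteq\Lambda$ indexes a Schubert variety $X_\lambda$ of codimension $|\lambda|$, and an opposite Schubert variety $X^{\lambda}$ of dimension $|\lambda|$. Both are stable under the diagonal torus $T$. The classes $\sigma_\lambda=[\OO_{X_\lambda}]$ are a basis of $K_T(X)$ over $K_T({\rm pt})={\mathbb Z}[t_1^{\pm1},\ldots,t_n^{\pm1}]$. Write
\[\sigma_\lambda\cdot\sigma_\mu=\sum_\nu K_{\lambda,\mu}^{\nu}\,\sigma_\nu.\]
Setting every $t_i=1$ gives the structure coefficients $\kk_{\lambda,\mu}^{\nu}\in{\mathbb Z}$ of $K(X)$. If $|\nu|=|\lambda|+|\mu|$ then $\kk_{\lambda,\mu}^{\nu}=c_{\lambda,\mu}^{\nu}$.

\subsection{Shapes from eigenvalues}
Given weakly decreasing $u\in{\mathbb Z}^k$ and $u'\in{\mathbb Z}^l$, define the Young diagram
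\[\sh(u,u')=\{(i,j)\in\Lambda \ :\ u_i+u'_j\geq i+j-1\}.\]
If $u,u'$ are the spectra of Hermitian matrices $A,A'$, we also write $\sh(A,A')$.

Call $(\lambda,\mu,\nu)$ {\bf spectral} if there are $k\times k$ Hermitian matrices $A+B=C$ and $l\times l$ Hermitian matrices $A'+B'=C'$, all six having integer eigenvalues, such that
\[\sh(A,A')\subseteq\lambda,\qquad \sh(B,B')\subseteq\mu,\qquad \sh(C,C')\supseteq\nu.\]
Our main result is:

\begin{Theorem}\label{thm:main}
Let $\lambda,\mu,\nu\subseteq\Lambda$.
\begin{itemize}
\item[(I)] $K_{\lambda,\mu}^{\nu}\neq0$ if and only if $(\lambda,\mu,\nu)$ is spectral and $\lambda,\mu\subseteq\nu$.
\item[(II)] $\kk_{\lambda,\mu}^{\nu}\neq0$ if and only if $(\lambda,\mu,\nu)$ is spectral and $c_{\lambda,\mu}^{\nu^-}\neq0$ for some $\nu^-\subseteq\nu$.
\end{itemize}
\end{Theorem}

\begin{Example}
Let $\Lambda=4\times4$ and $\lambda=\mu=(2,1)$. Take $A=B=2I$ and $A'=B'=0$. Then $\sh(A,A')=(2,1)$ and $\sh(C,C')=(4,3,2,1)$. Each of the seven shapes $\nu^-\subseteq(4,3,2,1)$ with six boxes has $c_{\lambda,\mu}^{\nu^-}\neq0$. Hence $\kk_{\lambda,\mu}^\nu\neq0$ for every $\nu\subseteq(4,3,2,1)$ with at least six boxes.\qed
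\end{Example}

\subsection{Horn inequalities}\label{sec:horn}
For $I=\{i_1<\cdots<i_s\}$ let $\pi(I)=(i_s-s,\ldots,i_1-1)$. Three $s$-element sets $(I,J,K)$ form a {\bf Horn triple} if $c_{\pi(I),\pi(J)}^{\pi(K)}\neq0$. A triple $(u,v,w)$ of weakly decreasing real $r$-tuples is {\bf admissible} if
\[\sum_{h\in K}w_h\leq\sum_{i\in I}u_i+\sum_{j\in J}v_j\]
for every Horn triple of subsets of $\{1,\ldots,r\}$, of every size $1\leq s\leq r$. By \cite{Fu}, it is equivalent that $u,v,w$ are the spectra of Hermitian matrices $A,B,C$ with $C\leq A+B$. We will use the following properties.
\begin{itemize}
\item[(H1)] Admissibility is preserved by positive scaling, by increasing $u$ or $v$, by decreasing $w$, and by adding constants $a,b,a+b$ to $u,v,w$.
\item[(H2)] Merging and sorting two admissible triples gives an admissible triple. (Take direct sums of matrices.)
\item[(H3)] If $(u,v,w)$ is admissible and $(I,J,K)$ is a Horn triple, then the subsequences $(u_I,v_J,w_K)$ are admissible. (The three Schubert varieties given by $I,J,K$ and the eigenflags meet. Compress $A,B,C$ to a subspace in the intersection; the new spectra are $\leq u_I$, $\leq v_J$ and $\geq w_K$.)
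\item[(H4)] An integral triple is admissible if and only if $V_w\subseteq V_{u^-}\otimes V_{v^-}$ for some dominant integral $u^-\leq u$ and $v^-\leq v$ \cite{Fu}.
\end{itemize}
Here $V_u$ is the irreducible $GL_r$-module of highest weight $u$, and tuples are compared entrywise. By (H4) and \cite{Kl,KT}, $(\lambda,\mu,\nu)$ is spectral if and only if there are admissible integral triples $(u,v,w)$ of length $k$ and $(u',v',w')$ of length $l$ that satisfy the following system with $t=0$:
\begin{equation}\label{eqn:LP}
\begin{aligned}
u_i+u'_j&\leq i+j-2 &&\text{for $(i,j)\in\Lambda\setminus\lambda$},\\
v_i+v'_j&\leq i+j-2 &&\text{for $(i,j)\in\Lambda\setminus\mu$},\\
w_i+w'_j&\geq i+j-1+t &&\text{for $(i,j)\in\nu$}.
\end{aligned}
\end{equation}

\begin{Example}
We have $\kk_{(1),(1)}^{(2,1)}=-1$. For the doubled shapes $(2),(2),(4,2)$ in $\Lambda=2\times4$, the system (\ref{eqn:LP}) with $t=0$ and the Horn inequalities would give
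\[7\leq w_1+w_2+w'_2+w'_3\leq(u_1+u_2+u'_1+u'_3)+(v_1+v_2+v'_1+v'_3)\leq6.\]
So this coefficient vanishes, even equivariantly.\qed
\end{Example}

When $\nu$ has distinct parts, the unknown spectra can be eliminated. Define $\overline\lambda\in{\mathbb Z}^k$ by $\overline\lambda_i=\min_{j\leq i}(\lambda_j+j-1)$.

\begin{Theorem}\label{thm:strict}
Suppose $\lambda,\mu\subseteq\nu$ and $\nu_1>\cdots>\nu_k$. Then $K_{\lambda,\mu}^\nu\neq0$ if and only if $(\overline\lambda,\overline\mu,\overline\nu)$ is admissible.
\end{Theorem}

For arbitrary shapes, integrality of the eigenvalues matters only up to a constant that is independent of $k$ and $n$. Define the {\bf margin} $\tau=\tau(\lambda,\mu,\nu)$ to be the supremum of those $t$ for which (\ref{eqn:LP}) has a solution in admissible \emph{real} triples. By the hive model \cite{KT}, $\tau$ is the value of a rational linear program of size polynomial in $n$. Let $\lambda^{[N]}$ be obtained by replacing each box of $\lambda$ by an $N\times N$ square; it indexes a class on $Gr(Nk,{\mathbb C}^{Nn})$.

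\begin{Theorem}\label{thm:margin}
Suppose $\lambda,\mu\subseteq\nu$.
\begin{itemize}
\item[(I)] If $\tau<0$ then $K_{\lambda,\mu}^\nu=0$. If $\tau\geq3$ then $K_{\lambda,\mu}^\nu\neq0$.
\item[(II)] $K_{\lambda^{[N]},\mu^{[N]}}^{\nu^{[N]}}$ is nonzero for infinitely many $N$ if and only if $\tau\geq1$. If $\tau>1$, it is nonzero for all large $N$.
\end{itemize}
\end{Theorem}

By Theorem~\ref{thm:main}, these criteria pass to $\kk_{\lambda,\mu}^\nu$ after adding the classical condition in part (II) of that theorem.

\subsection{Organization}
Section~2 reduces nonvanishing to the existence of a twisted canonical form on an incidence variety, uniformly for minuscule $G/P$. In Section~3 we decide when such a form exists for Grassmannians, and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:strict} and~\ref{thm:margin} are proved in Section~4. Section~5 records what remains open.

\section{Nonvanishing and canonical forms (minuscule version)}

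In this section $X=G/P$ is any minuscule variety, and $\OO(1)$ is the ample generator of its Picard group. Let $B,B^-$ be opposite Borel subgroups, $T=B\cap B^-$, and $U$ the unipotent radical of $B$. Shapes are order ideals of the minuscule poset. The variety $X_\lambda$ is $B^-$-stable and $X^\nu$ is $B$-stable. The coefficients $K$, $\kk$ and $c$ are defined as before.

\subsection{Statement of the results}
Define
\[Y=Y(\lambda,\mu,\nu)=\{(g_1,g_2,g_3,x)\in G^3\times X:\ x\in g_1X_\lambda\cap g_2X_\mu\cap g_3X^\nu\}.\]
This is the preimage of $X_\lambda\times X_\mu\times X^\nu$ under the map
\[q:G^3\times X\to X^3,\qquad q(g_1,g_2,g_3,x)=(g_1^{-1}x,g_2^{-1}x,g_3^{-1}x),\]
which is smooth and surjective, with connected fibers. Schubert varieties have rational singularities \cite{BK}. Therefore $Y$ is irreducible and has rational singularities; in particular it is Cohen-Macaulay. Let $\omega_Y$ be its canonical sheaf. Call $(\lambda,\mu,\nu)$ {\bf effective} if
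\[H^0(Y,\omega_Y(1))\neq0,\]
where the twist is pulled back from $X$.

\begin{Proposition}\label{prop:forms}
\mbox{}
\begin{itemize}
\item[(I)] $K_{\lambda,\mu}^\nu\neq0$ if and only if $(\lambda,\mu,\nu)$ is effective and $\lambda,\mu\subseteq\nu$.
\item[(II)] $\kk_{\lambda,\mu}^\nu\neq0$ if and only if $(\lambda,\mu,\nu)$ is effective and $c_{\lambda,\mu}^{\nu^-}\neq0$ for some $\nu^-\subseteq\nu$.
\end{itemize}
\end{Proposition}

\begin{Theorem}\label{thm:minuscule}
Let $X$ be minuscule.
\begin{itemize}
\item[(I)] $\kk_{\lambda,\mu}^\nu\neq0$ if and only if $K_{\lambda,\mu}^\nu\neq0$ and $c_{\lambda,\mu}^{\nu^-}\neq0$ for some $\nu^-\subseteq\nu$.
\item[(II)] If $K_{\lambda,\mu}^{\nu^+}\neq0$ and $\lambda,\mu\subseteq\nu\subseteq\nu^+$, then $K_{\lambda,\mu}^\nu\neq0$.
\item[(III)] If $\kk_{\lambda,\mu}^{\nu^-}\neq0$, $\kk_{\lambda,\mu}^{\nu^+}\neq0$ and $\nu^-\subseteq\nu\subseteq\nu^+$, then $\kk_{\lambda,\mu}^\nu\neq0$.
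\end{itemize}
\end{Theorem}

The use of vanishing theorems to study these coefficients comes from the positivity proofs of M.~Brion \cite{Br} and D.~Anderson-S.~Griffeth-E.~Miller \cite{AGM}. What we add is that a single torsion-free sheaf controls both kinds of coefficient.

\subsection{Proof of Proposition~\ref{prop:forms}}
Under the Euler characteristic pairing, the basis dual to $\{\sigma_\nu\}$ consists of the ideal sheaves of the boundaries $\partial X^\nu\subset X^\nu$; see \cite{Br,AGM}. As $X$ is minuscule, the Chevalley formula says that $\partial X^\nu$ is a reduced hyperplane section of $X^\nu$. Hence, up to a character of $T$,
\begin{equation}\label{eqn:euler}
K_{\lambda,\mu}^\nu=\chi^T\big(\sigma_\lambda\cdot\sigma_\mu\cdot[\OO_{X^\nu}(-1)]\big).
\end{equation}

Let $f:Y\to G^3$ be the projection and $\FF=f_*\omega_Y(1)$. Since $\OO(1)$ is $f$-ample and $Y$ has rational singularities, relative Kawamata-Viehweg vanishing gives
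\begin{equation}\label{eqn:KV}
R^if_*\omega_Y(1)=0\quad\text{for $i>0$}.
\end{equation}
Since $G^3$ is affine, the triple is effective exactly when $\FF\neq0$. Moreover, $\omega_Y$ is torsion-free, so $\FF$ is a torsion-free sheaf on the irreducible variety $f(Y)$. Thus:
\begin{equation}\label{eqn:torsionfree}
\text{if $\FF\neq0$, then $\FF$ is nonzero on every open set that meets $f(Y)$.}
\end{equation}

\noindent\emph{Proof of (II):}
By Kleiman transversality, $f$ is surjective if and only if the product $[X_\lambda][X_\mu][X^\nu]$ is nonzero in cohomology. This is equivalent to the existence of $\nu^-$. A general fiber $Z$ of $f$ is a proper intersection of Cohen-Macaulay varieties, or is empty. Hence $\kk_{\lambda,\mu}^\nu=\chi(\OO_Z(-1))$ by (\ref{eqn:euler}). If $f$ is not surjective, this is zero. Otherwise Serre duality, generic base change and (\ref{eqn:KV}) give
\[\kk_{\lambda,\mu}^\nu=\pm\chi(\omega_Z(1))=\pm\,{\rm rank}\,\FF.\]
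Now apply (\ref{eqn:torsionfree}).

\medskip
\noindent\emph{Proof of (I):}
Let $f_0:Y_0\to U$ be the restriction of $f$ to the triples $(1,u,1)$, so that
\[Y_0=\{(u,x)\in U\times X:\ x\in X_\lambda\cap uX_\mu\cap X^\nu\}.\]
If $Y_0\neq\emptyset$ then $X_\lambda$ and $X_\mu$ both meet $X^\nu=u^{-1}X^\nu$, so $\lambda,\mu\subseteq\nu$. Conversely, if $\lambda,\mu\subseteq\nu$ then the $T$-fixed point indexed by $\nu$ lies in $f_0^{-1}(1)$. If $Y_0=\emptyset$ then (\ref{eqn:euler}) vanishes. So assume $Y_0\neq\emptyset$.

The map $(g,u)\mapsto(gB^-,guB^-,gB)$ is a $T$-torsor over the open set of triples of flags whose third member is opposite to the other two. Therefore
\[m:G\times B^-\times B^-\times B\times U\to G^3,\qquad(g,b_1,b_2,b_3,u)\mapsto(gb_1,gub_2,gb_3)\]
is smooth, with connected fibers over its open image. The pullback of $Y$ along $m$ is isomorphic to $G\times B^-\times B^-\times B\times Y_0$. It follows that $Y_0$ is irreducible, has rational singularities, and has the expected codimension in $U\times X$. By flat base change, (\ref{eqn:KV}) holds for $f_0$. By flat base change and (\ref{eqn:torsionfree}), the sheaf $\FF_0=f_{0*}\omega_{Y_0}(1)$ is nonzero if and only if $\FF\neq0$.

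Let $T$ act on $U$ by conjugation. Because $Y_0$ has the expected codimension, $[\OO_{Y_0}]$ is the pullback of the class of the Cohen-Macaulay variety $X_\lambda\times X_\mu\times X^\nu$ along $(u,x)\mapsto(x,u^{-1}x,x)$. Its restriction to $\{1\}\times X$ is therefore $\sigma_\lambda\sigma_\mu[\OO_{X^\nu}]$. So (\ref{eqn:euler}) is the image of $[Rf_{0*}\OO_{Y_0}(-1)]$ under the restriction isomorphism $K_T(U)\cong K_T({\rm pt})$. By Grothendieck duality and (\ref{eqn:KV}), this class is dual to $[\FF_0]$, up to a sign and a character.

Finally, the $T$-weights of the coordinates on $U$ lie in an open half-space. Hence the module $H^0(U,\FF_0)$ has a well-defined Hilbert series, whose numerator is $[\FF_0]$. This series vanishes only if $\FF_0=0$.\qed

\subsection{Proof of Theorem~\ref{thm:minuscule}}
If $c_{\lambda,\mu}^{\nu^-}\neq0$ then $\lambda,\mu\subseteq\nu^-$. Thus all three parts follow from Proposition~\ref{prop:forms} and the next claim.

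\begin{Claim}
If $(\lambda,\mu,\nu^+)$ is effective and $\nu^+/\nu$ is a single box, then $(\lambda,\mu,\nu)$ is effective.
\end{Claim}
\begin{proof}
In the minuscule case, Bruhat covers are given by simple reflections. So there is a minimal parabolic $P_s\supset B$ for which $P_s\times^BX^\nu\to X^{\nu^+}$ is birational. Let
\[Y'=\{(g_1,g_2,g_3,pB,x)\in G^3\times P_s/B\times X:\ x\in g_1X_\lambda\cap g_2X_\mu\cap g_3pX^\nu\}.\]
Over $P_s/B={\mathbb P}^1$, this is a locally trivial bundle with fiber $Y=Y(\lambda,\mu,\nu)$. The trivializations replace $g_3$ by $g_3p$ and do not change $x$. Also, forgetting $pB$ is a proper birational map $Y'\to Y(\lambda,\mu,\nu^+)$. Both varieties have rational singularities, so $\omega_{Y'}$ pushes forward to the canonical sheaf. Hence $\omega_{Y'}(1)$ has a nonzero section. Restricting it to $Y\times{\mathbb A}^1$ gives a nonzero element of $H^0(Y,\omega_Y(1))\otimes{\mathbb C}[z]$.
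\end{proof}

\section{Eigenvalues decide nonvanishing}

We return to $X=Gr(k,{\mathbb C}^n)$ and $G=GL_n$. Let $\VV$ and $\QQ$ be the tautological subbundle and quotient bundle, so $\OO(1)=\det\VV^*$. We write $S_a$ for the Schur functor of a dominant integral weight $a$, and $\alpha^t$ for the conjugate of a partition $\alpha$.

A {\bf corner} of a shape is a removable box. Suppose $\lambda$ has corners $(r_1,c_1),\ldots,(r_d,c_d)$, where $r_1<\cdots<r_d$ and $c_1>\cdots>c_d$. Define
\[\alpha=(c_1-d,\ldots,c_d-1),\qquad\alpha^*=(r_d-d,\ldots,r_1-1),\]
and write $\lambda=\langle d;\alpha,\alpha^*\rangle$. This is a bijection between shapes with $d$ corners and pairs of partitions with at most $d$ parts. For fixed $d$, enlarging $\alpha$ or $\alpha^*$ enlarges $\lambda$. A {\bf corner triple} is a triple
\begin{equation}\label{eqn:corner}
\big(\langle d_1;\alpha,\alpha^*\rangle,\ \langle d_2;\beta,\beta^*\rangle,\ \langle d_1+d_2;\gamma,\gamma^*\rangle\big)
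\quad\text{with}\quad c_{\alpha,\beta}^{\gamma}\,c_{\alpha^*,\beta^*}^{\gamma^*}\neq0.
\end{equation}
Say that a corner triple $(\lambda^-,\mu^-,\nu^+)$ {\bf bounds} $(\lambda,\mu,\nu)$ if $\lambda^-\subseteq\lambda$, $\mu^-\subseteq\mu$ and $\nu^+\supseteq\nu$. We do not require $\nu^+\subseteq\Lambda$.

Theorem~\ref{thm:main} follows from three propositions, whose proofs are given afterwards.

\begin{Proposition}\label{prop:A}
A spectral triple is effective.
\end{Proposition}

\begin{Proposition}\label{prop:B}
If $K_{\lambda,\mu}^\nu\neq0$ then $(\lambda,\mu,\nu)$ is bounded by a corner triple.
\end{Proposition}

\begin{Proposition}\label{prop:C}
A triple that is bounded by a corner triple is spectral.
\end{Proposition}

\noindent\emph{Proof of Theorem~\ref{thm:main}:}
The stated conditions are sufficient by Propositions~\ref{prop:A} and~\ref{prop:forms}. Conversely, if either coefficient is nonzero then $K_{\lambda,\mu}^\nu\neq0$. The triple is then spectral by Propositions~\ref{prop:B} and~\ref{prop:C}. The remaining conditions are necessary by Proposition~\ref{prop:forms}.\qed

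\medskip
The same implications give a criterion in terms of classical coefficients alone.

\begin{Corollary}
$K_{\lambda,\mu}^\nu\neq0$ if and only if $\lambda,\mu\subseteq\nu$ and $(\lambda,\mu,\nu)$ is bounded by a corner triple.
\end{Corollary}

\subsection{Proof of Proposition~\ref{prop:A}}
We construct a vector-valued form on each of the three Schubert varieties, and then contract. The link between tensor invariants and Schubert intersections is familiar in cohomology from work of P.~Belkale \cite{Be}.

\begin{Lemma}\label{lemma:section}
Let $\kappa\subseteq\Lambda$. Suppose $a\in{\mathbb Z}^k$ and $b\in{\mathbb Z}^l$ are weakly decreasing, and $a_i+b_j\geq i+j$ for all $(i,j)\in\kappa$. Then
\[H^0(X^\kappa,\ \omega_{X^\kappa}\otimes S_a\VV^*\otimes S_b\QQ)\neq0.\]
\end{Lemma}
\begin{proof}
For a corner $(i,j)$ of $\kappa$, let $D_{ij}\subset X^\kappa$ be the Schubert divisor obtained by removing it. The root attached to this box has height $i+j-1$. So A.~Ramanathan's formula for the canonical sheaf of a Schubert variety (see \cite{BK}) reads
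\[\omega_{X^\kappa}\cong\OO\Big(-\sum_{\text{corners}}(i+j)D_{ij}\Big).\]
As $X^\kappa$ is normal, it suffices to find a nonzero rational section of $S_a\VV^*\otimes S_b\QQ$ that is regular on the open cell and has order at least $a_i+b_j$ along each $D_{ij}$.

Let $E_p={\rm span}(e_1,\ldots,e_p)$, $p_i=\kappa_i+k+1-i$ and $q_j=k+j-\kappa^t_j$. Then $X^\kappa$ is defined by $\dim(V\cap E_{p_i})\geq k+1-i$, and $q_1<\cdots<q_l$ are the indices other than $p_1>\cdots>p_k$. The sections
\[\phi_i=e^*_{p_1}\wedge\cdots\wedge e^*_{p_i}\ \text{ of }\ \textstyle\bigwedge^i\VV^*,\qquad
\psi_j=e_{q_1}\wedge\cdots\wedge e_{q_j}\ \text{ of }\ \bigwedge^j\QQ\]
vanish nowhere on the open cell.

Let $(i,j)$ be a corner, so $q_j=p_i-1=k+j-i$. For $V\in D_{ij}$ we have $\dim(V\cap E_{q_j})\geq k+1-i$. Hence $V\to{\mathbb C}^n/E_{q_j}$ has rank less than $i$, and $E_{q_j}\to{\mathbb C}^n/V$ has rank less than $j$. Thus $\phi_{i'}$ and $\psi_{j'}$ vanish on $D_{ij}$ whenever $i'\geq i$ and $j'\geq j$. Also, $\phi_k$ and $\psi_l$ are both, up to sign, the Pl\"ucker coordinate of $\kappa$. This has order exactly one along $D_{ij}$.

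Set $a_{k+1}=b_{l+1}=0$ and take the Cartan product
\[\prod_{i=1}^k\phi_i^{\,a_i-a_{i+1}}\ \otimes\ \prod_{j=1}^l\psi_j^{\,b_j-b_{j+1}}.\]
At each point of the open cell this is an extremal weight vector, so it is nonzero. Only $\phi_k$ and $\psi_l$ can have negative exponents. Therefore the order along $D_{ij}$ is at least $a_i+b_j$.
\end{proof}

Now let $(u,v,w)$ and $(u',v',w')$ be the spectra of matrices witnessing that $(\lambda,\mu,\nu)$ is spectral. By \cite{Kl,KT}, we have $V_w\subseteq V_u\otimes V_v$ and $V_{w'}\subseteq V_{u'}\otimes V_{v'}$. Put $X_1=X_\lambda$, $X_2=X_\mu$, $X_3=X^\nu$ and
\begin{align*}
{\mathcal E}_1&=(S_u\VV^*\otimes S_{u'}\QQ)^*(n),\\
{\mathcal E}_2&=(S_v\VV^*\otimes S_{v'}\QQ)^*(n),\\
{\mathcal E}_3&=(S_w\VV^*\otimes S_{w'}\QQ)(1).
\end{align*}
These are irreducible homogeneous bundles, and the two inclusions give a nonzero $SL_n$-equivariant map
\[\theta:{\mathcal E}_1\otimes{\mathcal E}_2\otimes{\mathcal E}_3\to\OO(2n+1).\]

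\begin{Claim}
Each $\omega_{X_s}\otimes{\mathcal E}_s$ has a nonzero section $\eta_s$ on $X_s$.
\end{Claim}
\begin{proof}
For $s=3$, apply Lemma~\ref{lemma:section} with $a_i=w_i+1$ and $b=w'$. Next, $X_1$ is a translate of $X^\kappa$, where $(i,j)\in\kappa$ if and only if $(k+1-i,l+1-j)\notin\lambda$. The bundle ${\mathcal E}_1$ has $a_i=n-u_{k+1-i}$ and $b_j=-u'_{l+1-j}$. For $(i,j)\in\kappa$, (\ref{eqn:LP}) gives $a_i+b_j\geq n-(n-i-j)=i+j$. So the lemma applies again. The case $s=2$ is the same.
\end{proof}

Since $\omega_X=\OO(-n)$, the relative canonical bundle of $q$ is $\OO(-n+3n)=\OO(2n)$. The pullback of a homogeneous bundle along any component of $q$ is isomorphic to its pullback along $(g_1,g_2,g_3,x)\mapsto x$. Hence
\[\eta(g_1,g_2,g_3,x)=\theta\big(g_1\eta_1(g_1^{-1}x)\otimes g_2\eta_2(g_2^{-1}x)\otimes g_3\eta_3(g_3^{-1}x)\big)\]
is a section of $q^*\omega_{X_1\times X_2\times X_3}\otimes\OO(2n+1)=\omega_Y(1)$.

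To see that $\eta\neq0$, fix $x$. Choose $g_s$ so that $g_s^{-1}x$ is a smooth point of $X_s$ where $\eta_s\neq0$. We may replace $g_s$ by $h_sg_s$ for any $h_s$ in the stabilizer of $x$. By irreducibility, the resulting vectors span the fiber of ${\mathcal E}_s$ at $x$. The three $h_s$ are independent and $\theta_x\neq0$, so some choice makes $\eta$ nonzero.\qed

\subsection{Proof of Proposition~\ref{prop:B}}
We compare Schubert classes with the classes of Schur functors of $\VV$, which are the bundles of M.~Kapranov's exceptional collection \cite{Ka}.

Given a shape $\lambda$ with at most $k$ rows and with corners $(r_p,c_p)$, define
\[E(\lambda)=\big(\{0,\ldots,k-1\}\setminus\{r_1-1,\ldots,r_d-1\}\big)\cup\{c_1+k-1,\ldots,c_d+k-1\}.\]
This is a bijection from such shapes to $k$-element sets of nonnegative integers. Sort $E(\lambda)$ decreasingly and subtract $(k-1,\ldots,1,0)$ to get a partition $\kappa(\lambda)$. Let $\Phi_\lambda=[S_{\kappa(\lambda)}\VV]\in K_T(X)$.

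\begin{Lemma}\label{lemma:span}
Let $\lambda\subseteq\Lambda$. Over the fraction field of $K_T({\rm pt})$, the sets $\{\sigma_{\lambda^-}\}_{\lambda^-\subseteq\lambda}$ and $\{\Phi_{\lambda^-}\}_{\lambda^-\subseteq\lambda}$ have the same span.
\end{Lemma}
\begin{proof}
Write $[\VV]=\xi_1+\cdots+\xi_k$ by the splitting principle. The class $\sigma_\lambda$ is a factorial Grothendieck polynomial in the variables $1-\xi_i$. By the bialternant formula for these polynomials \cite{IN},
\begin{equation}\label{eqn:bialt}
\sigma_\lambda=\frac{\det\big(P_j(\xi_i)\,\xi_i^{\,j-1}\big)_{1\leq i,j\leq k}}{\prod_{i<j}(\xi_j-\xi_i)},
\end{equation}
where $P_j$ is a polynomial of degree $\lambda_j+k-j$ over $K_T({\rm pt})$. The exponents in column $j$ lie in the interval $I_j=[j-1,\lambda_j+k-1]$, and $I_1\supseteq\cdots\supseteq I_k$. Expanding the columns therefore writes $\sigma_\lambda$ as a combination of classes $\Phi_\rho$ with
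\[|E(\rho)\cap I_j|\geq k-j+1\quad\text{for all $j$}.\]

Let $(r_p,c_p)$, $1\leq p\leq d$, be the corners of such a $\rho$, and take $j=r_p$. Of the $k-j+1$ integers in $[j-1,k-1]$, exactly $d-p+1$ are missing from $E(\rho)$. So at least $d-p+1$ of the numbers $c_{p'}+k-1$ lie in $I_j$. This says $c_p\leq\lambda_{r_p}$. Hence $\rho\subseteq\lambda$.

Thus the first span is contained in the second. The two sets have the same size and the first is linearly independent, so the spans agree.
\end{proof}

The Grassmannian of $\Lambda$ is the Schubert variety $X^\Lambda$ in the Grassmannian of any larger rectangle. Under restriction, $\sigma_\lambda$ maps to $\sigma_\lambda$ if $\lambda\subseteq\Lambda$, and to $0$ otherwise. So enlarging $k$ or $l$ does not affect whether $K_{\lambda,\mu}^\nu$ vanishes. We may therefore assume $k,l>|\lambda|+|\mu|$.

For partitions $\alpha,\delta$ with at most $k$ nonzero parts in total, let
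\[[\alpha;\delta]=(\alpha_1,\alpha_2,\ldots,0,\ldots,0,\ldots,-\delta_2,-\delta_1)\in{\mathbb Z}^k.\]
Then
\begin{equation}\label{eqn:mixed}
\kappa(\langle d;\alpha,\alpha^*\rangle)=(d,\ldots,d)+[\alpha;(\alpha^*)^t].
\end{equation}
Indeed, for $p\leq d$ the $p$-th part is $c_p+p-1=d+\alpha_p$. For $h\leq k-d$, the $h$-th part from the end counts the nonnegative integers that are missing from $E$ and lie below its $h$-th smallest element. This count is $\#\{p:r_p-p<h\}=d-(\alpha^*)^t_h$.

By Lemma~\ref{lemma:span}, $\sigma_\lambda\sigma_\mu$ is a combination of products $\Phi_{\lambda^-}\Phi_{\mu^-}$, where
\[\lambda^-=\langle d_1;\alpha,\alpha^*\rangle\subseteq\lambda,\qquad\mu^-=\langle d_2;\beta,\beta^*\rangle\subseteq\mu.\]
Let $d=d_1+d_2$. Since $V_{[\alpha;\delta]}\subseteq V_\alpha\otimes V_\delta^*$, every irreducible summand of $V_{\kappa(\lambda^-)}\otimes V_{\kappa(\mu^-)}$ occurs in some module
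\[{\det}^{d}\otimes V_\gamma\otimes V_{(\gamma^*)^t}^*\quad\text{with}\quad c_{\alpha,\beta}^\gamma\,c_{\alpha^*,\beta^*}^{\gamma^*}\neq0.\]
Here we used that Littlewood-Richardson coefficients are invariant under conjugation. Both $\gamma$ and $\gamma^*$ have at most $d$ parts. Also $d+\gamma_1\leq\lambda_1+\mu_1<l$ and $d+\gamma_1^*\leq\lambda_1^t+\mu_1^t<k$. Hence $\nu^+=\langle d;\gamma,\gamma^*\rangle$ lies in $\Lambda$.

Every highest weight of $V_\gamma\otimes V_\delta^*$ lies entrywise between $[\emptyset;\delta]$ and $[\gamma;\emptyset]$. So by (\ref{eqn:mixed}), our summand is $V_{\kappa(\rho)}$ for a shape $\rho\subseteq\nu^+$ with $d$ corners. By Lemma~\ref{lemma:span}, $\Phi_\rho$ involves only classes $\sigma_\nu$ with $\nu\subseteq\nu^+$. Thus, whenever $\sigma_\nu$ occurs in $\sigma_\lambda\sigma_\mu$, one of the corner triples $(\lambda^-,\mu^-,\nu^+)$ bounds $(\lambda,\mu,\nu)$.\qed

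\subsection{Proof of Proposition~\ref{prop:C}}
We need to substitute one eigenvalue problem into the indices of another. Partitions are padded with zeros as necessary.

\begin{Lemma}\label{lemma:compose}
Suppose $c_{\alpha,\beta}^\gamma\neq0$. Let $x,y,z$ be weakly increasing $m$-tuples of nonnegative integers such that $(-x,-y,-z)$ is admissible. Then
\[\big((\alpha_{x_h+1})_{h\leq m},\ (\beta_{y_h+1})_{h\leq m},\ (\gamma_{z_h+1})_{h\leq m}\big)\]
is admissible.
\end{Lemma}
\begin{proof}
Let $(I,J,K)$ be a Horn triple of $s$-element subsets of $\{1,\ldots,m\}$, and put $e=z_K$. By (H3) and (H4), there are weakly increasing integer $s$-tuples $a\geq x_I$ and $b\geq y_J$ with $V_{-e}\subseteq V_{-a}\otimes V_{-b}$. Dualizing this inclusion and scaling the weights by $s$ shows that
\[\{sa_h+h\}_{h\leq s},\qquad\{sb_h+h\}_{h\leq s},\qquad\{se_h+h\}_{h\leq s}\]
form a Horn triple.

Repeat each entry of $\alpha,\beta,\gamma$ exactly $s$ times. The result is admissible by (H2). For $1\leq h\leq s$, the entry of the repeated $\alpha$ in position $sa_h+h$ is $\alpha_{a_h+1}$, and similarly for $\beta$ and $\gamma$. The Horn triple above therefore gives
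\[\sum_{h\in K}\gamma_{z_h+1}\leq\sum_{h\leq s}\alpha_{a_h+1}+\sum_{h\leq s}\beta_{b_h+1}\leq\sum_{i\in I}\alpha_{x_i+1}+\sum_{j\in J}\beta_{y_j+1}.\qedhere\]
\end{proof}

By (H3), initial segments of an admissible triple are admissible. Passing to initial segments of $u$ and $u'$ intersects $\sh(u,u')$ with a smaller rectangle. It therefore suffices to show that a corner triple (\ref{eqn:corner}) is itself spectral when $k$ and $l$ are large.

For a shape $\lambda=\langle d;\alpha,\alpha^*\rangle$ with corners $(r_p,c_p)$, define
\begin{equation}\label{eqn:spectra}
u_i=d+\alpha_{1+\#\{p\,:\,r_p<i\}},\qquad u'_j=\alpha^*_{1+\#\{p\,:\,c_p<j\}}.
\end{equation}

\begin{Claim}\label{claim:shape}
$\sh(u,u')=\lambda$.
\end{Claim}
\begin{proof}
Both sequences are weakly decreasing, so we need only check the corners and the addable boxes of $\lambda$. At $(i,j)=(r_p,c_p)$,
\[u_i+u'_j=(c_p+p-1)+(r_p-p)=i+j-1.\]
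Put $r_0=c_{d+1}=0$. The addable boxes are $(i,j)=(r_{p-1}+1,c_p+1)$ for $1\leq p\leq d+1$, and there
\[u_i+u'_j=(c_p+p-1)+(r_{p-1}-p+1)=i+j-2.\qedhere\]
\end{proof}

Apply (\ref{eqn:spectra}) to the three shapes of (\ref{eqn:corner}), obtaining $(u,u')$, $(v,v')$ and $(w,w')$. In view of Claim~\ref{claim:shape}, the following completes the proof of the proposition.

\begin{Claim}
The triples $(u,v,w)$ and $(u',v',w')$ are admissible.
\end{Claim}
\begin{proof}
Let $d=d_1+d_2$, and consider the entries of $u-d_1$. The rows containing a corner contribute $\alpha_1,\ldots,\alpha_{d_1}$. Above the $h$-th row that contains no corner, there are
\[x_h=\#\{p:r_p-p<h\}=d_1-(\alpha^*)^t_h\]
corners. So that row contributes $\alpha_{x_h+1}$. As $k$ is large, the last $d_2$ rows contribute zeros. Thus $u-d_1$ is obtained by merging
\[(\alpha_1,\ldots,\alpha_d)\quad\text{and}\quad(\alpha_{x_h+1})_{h\leq k-d}.\]
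The same description holds for $v-d_2$ and $w-d$, using $\beta$ and $\gamma$ with $y_h=d_2-(\beta^*)^t_h$ and $z_h=d-(\gamma^*)^t_h$.

The first pieces are admissible since $c_{\alpha,\beta}^\gamma\neq0$. Conjugating $c_{\alpha^*,\beta^*}^{\gamma^*}\neq0$ and using (H1) shows that $(-x,-y,-z)$ is admissible. So the second pieces are admissible by Lemma~\ref{lemma:compose}. By (H2) and (H1), $(u,v,w)$ is admissible.

For $(u',v',w')$, exchange rows with columns and starred with unstarred partitions. The argument is then identical, with no constants to subtract.
\end{proof}

\section{Linear inequalities for nonvanishing}

\subsection{Proof of Theorem~\ref{thm:strict}}
Since $\nu$ has distinct parts, $\overline\nu_i=\nu_i+i-1$. Hence $\sh(\overline\nu,0)=\nu$. Also $\sh(\overline\lambda,0)\subseteq\lambda$ and $\sh(\overline\mu,0)\subseteq\mu$. So if $(\overline\lambda,\overline\mu,\overline\nu)$ is admissible then $(\lambda,\mu,\nu)$ is spectral, and Theorem~\ref{thm:main} applies.

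For the converse, keep $k$ fixed and take $l$ large. Let $G_\lambda$ be the nonequivariant Grothendieck polynomial in $k$ variables. The classes $G_\lambda(1-\xi_1,\ldots,1-\xi_k)\in K_T(X)$, for $\lambda\subseteq\Lambda$, also have the form (\ref{eqn:bialt}). They are linearly independent, since they specialize to the Schubert basis of $K(X)$. Thus Lemma~\ref{lemma:span} holds with these classes in place of the $\sigma_{\lambda}$. Consequently, if $K_{\lambda,\mu}^\nu\neq0$ then $G_{\nu^+}$ occurs in $G_{\lambda^-}G_{\mu^-}$ for some $\lambda^-\subseteq\lambda$, $\mu^-\subseteq\mu$ and $\nu^+\supseteq\nu$, each with at most $k$ rows.

C.~Lenart \cite{Le} proved that
\[G_\rho=\sum_\kappa(-1)^{|\kappa|-|\rho|}g_{\rho,\kappa}\,s_\kappa,\]
where $g_{\rho,\kappa}$ counts the row and column strict fillings of $\kappa/\rho$ whose entries in row $i$ lie in $\{1,\ldots,i-1\}$. Hence $g_{\rho,\kappa}\neq0$ implies $\kappa\subseteq\overline\rho$. Moreover $g_{\rho,\overline\rho}>0$, as one sees by placing $i-1-(\overline\rho_i-j)$ in box $(i,j)$.

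The coefficient of $G_\rho$ in $G_{\lambda^-}G_{\mu^-}$ is zero or has sign $(-1)^{|\rho|-|\lambda^-|-|\mu^-|}$ \cite{Bu}. So no cancellation occurs when the terms of this product are expanded into Schur polynomials. In particular $s_{\overline{\nu^+}}$ occurs in $G_{\lambda^-}G_{\mu^-}$. It must then occur in some $s_\kappa s_{\kappa'}$ with $\kappa\subseteq\overline\lambda$ and $\kappa'\subseteq\overline\mu$. Since $\overline\nu\subseteq\overline{\nu^+}$, the triple $(\overline\lambda,\overline\mu,\overline\nu)$ is admissible by (H4) and (H1).\qed

\subsection{Proof of Theorem~\ref{thm:margin}}
\mbox{}

\noindent\emph{Proof of (I):}
A spectral triple has $\tau\geq0$, which gives the first assertion. If $\tau\geq3$, choose a real solution of (\ref{eqn:LP}) with $t=3$. By (H1), the integral triples
\[(\lceil u\rceil,\lceil v\rceil,\lfloor w\rfloor)\quad\text{and}\quad(\lfloor u'\rfloor,\lfloor v'\rfloor,\lfloor w'\rfloor-2)\]
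are admissible. For $(i,j)\notin\lambda$ we have
\[\lceil u_i\rceil+\lfloor u'_j\rfloor<u_i+u'_j+1\leq i+j-1,\]
and similarly for $\mu$. For $(i,j)\in\nu$ we have
\[\lfloor w_i\rfloor+\lfloor w'_j\rfloor-2>w_i+w'_j-4\geq i+j-2.\]
The left sides are integers, so (\ref{eqn:LP}) holds with $t=0$. Now apply Theorem~\ref{thm:main}.

\medskip
\noindent\emph{Proof of (II):}
Let $\tau_N$ be the margin of $(\lambda^{[N]},\mu^{[N]},\nu^{[N]})$.

\begin{Claim}\label{claim:inflate}
$\tau_N-1=N(\tau-1)$.
\end{Claim}
\begin{proof}
In the square that replaces $(i,j)$, the northwest box has coordinate sum $N(i+j-2)+2$ and the southeast box has coordinate sum $N(i+j)$. By monotonicity, the upper bounds in (\ref{eqn:LP}) need only be checked at the former box, and the lower bounds at the latter.

Given a solution for $(\lambda,\mu,\nu)$ with parameter $t$, multiply every entry by $N$ and repeat it $N$ times. By (H1) and (H2), this is a solution for the enlarged shapes with parameter $N(t-1)+1$.

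Conversely, given a solution for the enlarged shapes with parameter $N(t-1)+1$, average each block of $N$ entries and divide by $N$. The result satisfies (\ref{eqn:LP}) with parameter $t$. To see that it is admissible, note that replacing each element of a set $I$ by its block replaces $\pi(I)$ by $\pi(I)^{[N]}$. This takes Horn triples to Horn triples, by \cite{Kl,KT} applied to scaled direct sums of matrices.
\end{proof}

If $\tau<1$ then $\tau_N<0$ for large $N$. If $\tau>1$ then $\tau_N\geq3$ for large $N$. In both cases (I) applies. If $\tau=1$, choose a rational solution of (\ref{eqn:LP}) with $t=1$. Whenever $N$ is a multiple of its denominators, the proof of Claim~\ref{claim:inflate} gives an integral solution for the enlarged shapes with $t=1$. So the enlarged triple is spectral, and its coefficient is nonzero.\qed

\section{Final remarks}

We have not proved exact saturation: we do not know whether $\tau\geq0$ already implies that a triple is spectral. If it does, nonvanishing of $K_{\lambda,\mu}^\nu$ and $\kk_{\lambda,\mu}^\nu$ can be decided in polynomial time, as in equivariant cohomology \cite{AdRY}. Theorems~\ref{thm:strict} and~\ref{thm:margin} reduce this decision to linear programming when $\nu$ has distinct parts, and whenever $\tau\notin[0,3)$. The general complexity question (see \cite{RYY}) is not settled here.

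The boxes of $\Lambda$ correspond to roots, and $i+j-1$ is the height of the root $(i,j)$. The two eigenvalue problems together form the tensor product problem for the Levi subgroup $GL_k\times GL_l$. Thus the statement of Theorem~\ref{thm:main} suggests an analogue for every minuscule $G/P$, and Section~2 is already valid in that generality. Our proofs of Propositions~\ref{prop:B} and~\ref{prop:C}, however, are specific to type $A$.

\end{document}
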